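\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}
\newcommand{\hz}{\hat{\mathbf z}}
\newcommand{\hr}{\hat{\mathbf r}}
\newcommand{\hR}{\hat{\mathbf R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
{\Large\bf Proton intensities for neutrino superbeams with a horn
that focuses all momenta and all angles}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The number of protons needed by a neutrino superbeam is its value for perfect
focusing divided by a focusing efficiency. In the proton driver optimization of
Ferrari, Rubbia, Rubbia and Sala this efficiency is about 40--50\% at the best
baselines. We show that perfect focusing can be realized by a static field:
that of a paraboloidal horn whose current falls as the inverse distance from the
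focus. In paraxial optics it makes the pions from a point source exactly parallel,
for all angles and all momenta below a cutoff, and it is the only single-wall horn
that does so. Without the paraxial approximation, an emission angle $\theta$ is
reduced to at most about $\theta^3/8$. For an extended target we prove a
closed-form lower bound on the event rate, including decays in flight, which
applies to any proton energy and baseline. The loss downstream of a target of
radius $r_0$ is of order $r_0\ln(1/r_0)$, and no static magnetic system can improve
on this order for the integrated beam divergence. At 730~km, with peak currents of
0.6--1.2~MA, we estimate from the bound that 1.2 to 1.7 times fewer protons are
needed than in the earlier study. Interactions in the conductors are not included.
\end{abstract}

\section{Introduction}

Since the measurement of $\theta_{13}$~\cite{DB}, the $\nu_\mu\to\nu_e$ channel
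has become the main tool of the search for leptonic CP violation. Its reach
still depends on how many neutrinos each proton provides.

Ferrari, Rubbia, Rubbia and Sala~\cite{FRRS} studied this question for proton
energies $E_p$ from 2.2 to 400~GeV and baselines $L$ from 100 to 730~km. They first
assumed \emph{perfect focusing}, in which every forward pion of the right sign is
turned parallel to the axis. The useful rate is then roughly proportional to $E_p$,
and each $E_p$ has a best baseline. They next simulated coils and horns. These keep
about 40--50\% of the perfect rate at the best baselines, and less than 20\% at some
others. The required intensities rise accordingly.

Later work has improved the focusing by numerical
optimization~\cite{Longhin,LBNO}. The leading example is the three-horn LBNF beam,
obtained with a genetic algorithm~\cite{DUNE}. As reviewed in Refs.~\cite{Kopp,FG},
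the known devices each solve part of the problem:
\begin{itemize}
\item a thin conical horn focuses all momenta, but only one transverse momentum;
\item a thin parabolic lens focuses all angles, but only one momentum, and a
solenoid does so at a discrete set of momenta~\cite{McD};
\item tapered solenoids~\cite{FRRS} and tapered plasma lenses~\cite{plasma} work
over a wide band, but only reduce the angles by a finite factor;
\item a wire along the tunnel, the ``hadron hose''~\cite{hose}, confines the pions
without making them parallel.
\end{itemize}
For quadrupoles and solenoids, achromatic focusing is impossible~\cite{Courant}.
To our knowledge, no field of finite strength has been given that focuses a whole
range of momenta and a whole range of angles at once.

We give such a field, and use it to bound the required proton intensity.
The picture of a horn as a mirror is due to van der Meer~\cite{vdM}, and an
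infinitely strong parabolic mirror would obviously collimate. At finite current,
however, pions penetrate the field to a depth that depends on their momentum. Our
point is that one grading of the current cancels this effect exactly. The paraxial
invariant that we use belongs to the family of Lewis and Leach~\cite{LL}, already
applied to nonlinear accelerator lattices~\cite{DN}. Its use for achromatic
collimation, its extension to arbitrary angles and the bound on the rate appear to
be new.

The work is entirely analytic. We treat conductors as thin and transparent, and
ignore reinteractions in the target and the null set of orbits that graze a conductor.

\section{The graded horn -- choosing the shape and the current}

Let $z$ be the coordinate along the beam and $r$ the distance from the axis. Put
\[
R=\sqrt{r^2+z^2},\qquad u=R-z,\qquad\hbox{so that}\quad r^2=u(R+z).
\]
The surfaces of constant $u$ are paraboloids with their focus at the origin.
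A pion of momentum $p$ and direction $\bn$ obeys $p\,\bn'=\bn\times\bB$. A prime
denotes $d/ds$, where $s$ is the path length, and the charge is absorbed in $\bB$.
An axial current $I$ gives $B=a/r$, with $a=0.060~{\rm GeV}\times I/{\rm MA}$.
The letter $e$ stands for $2.718\ldots$

The inner conductor of the \emph{graded horn} is the paraboloid $u=u_0$. The field
vanishes in the bore $u<u_0$, and outside it is
\begin{equation}
\bB=\frac{A}{rR}\;\hz\times\hr\qquad(u>u_0).
\label{field}
\end{equation}
The enclosed current is thus proportional to $1/R$. It leaves the inner conductor
along spheres centred on the focus, and returns through an outer conductor placed
beyond the orbits.

Write $n_R=\bn\cdot\hR$, $\ln_+=\max(\ln,0)$ and $W(u)=(A/p)\ln_+(u/u_0)$.
All our results on this horn follow from the quantity
\begin{align}
H&=W+R+z-(\bx+R\hz)\cdot\bn \label{H1}\\
 &=W-u+R\,(2-n_R-n_z) \label{H2}\\
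 &=W-\tfrac12u+R\,\big|\bn-\tfrac12(\hR+\hz)\big|^2 . \label{H3}
\end{align}
The three forms agree because $\bx=R\hR$ and $|\hR+\hz|^2=4-2u/R$.

\begin{result}
Along every orbit in the field~\eqref{field}, for any momentum and any angle,
\begin{equation}
H'=-(1-n_R)(1-n_z)\le0 .
\label{mono}
\end{equation}
\end{result}

To prove this, put $\boldsymbol\xi=\bx+R\hz$. Since $R'=n_R$, Eq.~\eqref{H1} gives
\[
H'=\bn\cdot\nabla W-\boldsymbol\xi\cdot\bn'+n_R+n_z-1-n_Rn_z .
\]
The second term is $-\bn\cdot(\bB\times\boldsymbol\xi)/p$. Using
$\nabla u=(r\hr-u\hz)/R$ and $R+z=r^2/u$, we have outside the bore
\[
\bB\times\boldsymbol\xi=\frac{A}{rR}\big[(R+z)\hr-r\hz\big]
=\frac Au\,\nabla u=p\,\nabla W .
\]
The first two terms therefore cancel. In the bore both vanish, and $H$ is continuous
at the conductor. This proves Eq.~\eqref{mono}.

\section{Perfect focusing of a point source}

\subsection{Paraxial orbits}

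In this subsection only, a prime denotes $d/dz$. In paraxial optics the bore is
$r^2<2u_0z$, and outside it the orbits obey $r''=-A/(p\,r\,z)$.

\begin{result}
In paraxial optics, every pion emitted from the focus with angle $\theta>0$ and
momentum $p<p_{\max}=2A/(e\,u_0)$ returns to the bore exactly parallel to the axis.
\end{result}

Differentiation shows that the paraxial form of $H$,
\begin{equation}
H_0=z\,r'^2-r\,r'+W\!\left(\frac{r^2}{2z}\right),
\label{Hpar}
\end{equation}
is constant. With $x=r/\sqrt z$ and a dot for $d/d\ln z$, it reads
$H_0=\dot x^2-x^2/4+W(x^2/2)$. This is the energy of a one-dimensional
conservative motion.

A ray $r=\theta z$ has $H_0=0$, whatever $\theta$ and $p$, and reaches the conductor
with $\dot x=x/2$. It turns back if $W(u)=u/2$ has a simple root above $u_0$. The
maximum of $\ln(u/u_0)/u$ is $1/(eu_0)$, so this happens when $p<p_{\max}$. The ray
then reenters the bore with $\dot x=-x/2$, which means $r'=0$. Since the bore widens,
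the ray never meets the field again. This proves Result~2.

A ray reaches the conductor at $z=2u_0/\theta^2$, and returns at a multiple of this
distance that depends only on $p$. For momenta bounded away from $p_{\max}$, a horn of
finite length therefore serves all angles above a minimum. There is no conflict with
Ref.~\cite{Courant}, since the field is not that of a linear lens.

Could another shape or another current do as well? Consider a smooth wall $r_w(z)$
with a smooth field $a(z)/r$, $a>0$, outside it. Take an interval of rays from the
origin that cross the wall transversally.

\begin{result}
If these rays return parallel to the axis for all sufficiently small $p$, then
$r_w^2\propto z$ and $a\propto1/z$ on the stretch of wall that they meet.
\end{result}

Indeed, the depth $\delta=r-r_w$ obeys $\delta''=-a/(pr)-r_w''$. As $p\to0$ the
excursion has length $O(p)$ and simply reverses $\delta'$. The exit slope tends to
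$2r_w'-r_w/z$, which vanishes only if $r_w^2\propto z$. Now define $H_0$ with
$A(z)=z\,a(z)$. It is zero both at entry and at exit, while
$H_0'=(A'/p)\ln(r^2/r_w^2)$. The logarithm is positive, so $A'$ vanishes somewhere in
each excursion. The excursions shrink to points as $p\to0$, and hence $A'\equiv0$.

\subsection{Exact orbits}

Low-energy beams involve large angles, so we now drop the paraxial approximation.

\begin{result}
Let $p<(A/u_0)\ln2\approx0.94\,p_{\max}$. A pion emitted from the focus at any angle
$0<\theta<\pi/2$ returns to the bore. From then on, its angle $\varphi$ to the axis
satisfies
\begin{equation}
0\le\sin\frac\varphi2\le\frac12\tan^3\frac\theta2 .
\label{cubic}
\end{equation}
\end{result}

For $\theta=0.1$, the transverse momentum is thus reduced by a factor of at least 790.

The orbit lies in a plane through the axis. Let $\psi$ be the polar angle of the
position, and put $\chi=\varphi-\psi/2$, $C=\cos(\psi/2)$ and $S=\sin(\psi/2)$. Then
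$u=2RS^2$, $r=2RSC$, $\rho\equiv R+z=2RC^2$, and
\begin{equation}
W-H=2RC(\cos\chi-C)=4RC\,\sin\frac{\psi-\varphi}2\,\sin\frac\varphi2 .
\label{mer}
\end{equation}

\emph{Confinement.} Initially $H=0$, so $H\le0$ at all times. Equation~\eqref{mer}
gives $\cos\chi\ge C$, that is, $0\le\varphi\le\psi$. Hence $r$ never decreases and
$\psi\le\theta$. Equation~\eqref{H3} gives $W-H\le u/2$. Since $W(2u_0)>u_0$, the pion
stays in $u<2u_0$, and $0\le W-H\le u_0$.

\emph{Return to the bore.} Put $Y=\sqrt R\,\sin\chi$. We have
$u'=n_R-n_z=2S\sin\chi$, so $R(\sqrt u)'=Y/\sqrt2$. In the field,
$R'=\cos(\psi-\varphi)$ and $\chi'=-A/(prR)+\sin(\psi-\varphi)/(2R)$. Therefore
\[
Y'=\frac{S}{2\sqrt R}-\frac{A\cos\chi}{p\,r\sqrt R}
\le-\frac{A/p-u/2}{R\sqrt{2u}} .
\]
Here $A/p-u/2>u_0(1/\ln2-1)>0$. In the variable $t=\int ds/R$, the second derivative
of $\sqrt u$ is thus below a negative constant. As $R\le s$, the variable $t$ is
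unbounded, and $u$ returns to $u_0$ after a finite path. At that point $\chi\le0$.

\emph{The exit angle.} By Eqs.~\eqref{mono} and~\eqref{mer},
\[
-H'=(\cos\chi-C)^2=\frac{(W-H)^2}{2R\rho}\le\frac{u_0^2}{2}\,\frac{\rho'}{\rho^2},
\]
where we used $\rho'=2C\cos\chi\ge\rho/R$. The pion first meets the conductor with
$H=0$, $\rho=u_0\cot^2(\theta/2)$ and $r=u_0\cot(\theta/2)$. Integration gives
$-H\le\frac12u_0\tan^2(\theta/2)$.

At the exit, $W=0$ and $\varphi\le\psi/2$, so
$\sin\frac{\psi-\varphi}2\ge\sin\frac\psi4\ge S/2$. Equation~\eqref{mer} then yields
\[
-H\ \ge\ r\sin\frac\varphi2\ \ge\ u_0\cot\frac\theta2\,\sin\frac\varphi2 .
\]
The two bounds on $-H$ give Eq.~\eqref{cubic}. Afterwards $\varphi$ stays
non-negative and cannot increase, since the field bends toward the axis. This
completes the proof.

\section{Results for an extended target}

\subsection{Details on the neck}

A real target is a rod. We place it in an ordinary horn neck, with the graded part
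downstream:
\begin{itemize}
\item for $z<z_1$, the conductor is a cylinder of radius $r_0$, with $B=a/r$ outside it;
\item for $z>z_1$, the field is that of Eq.~\eqref{field}, with $A=az_1$ and
$u_0=\sqrt{z_1^2+r_0^2}-z_1\le r_0^2/(2z_1)$.
\end{itemize}
The current nowhere exceeds its value in the neck. The target may have any shape
within $r\le r_0$ and $z_1-\ell\le z\le z_1$.

For a pion born in the target at an angle $\theta<\pi/2$ to the axis, with any
azimuth, define
\begin{gather}
\alpha=\frac ap,\qquad \kappa=\frac{1-\cos\theta}{\alpha},\qquad
r_1=r_0e^{\kappa},\qquad \zeta=\frac{r_1}{z_1\sqrt\alpha},\nonumber\\
K=\alpha z_1\Big(2\kappa+\frac23\zeta\Big)+u_0,\qquad
u_1=\frac{r_1^2}{z_1}=\alpha z_1\zeta^2,\qquad g=1-\frac{K}{2z_1}.
\label{defs}
\end{gather}
We call the pion \emph{accepted} if $\alpha\le\frac12$, $\zeta\le\frac23$ and $K<z_1$.

\begin{result}
An accepted pion reaches $z=z_1$ after a path $s_1\le\ell/\cos\theta$. For all $s>s_1$,
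\begin{equation}
u<u_1,\qquad R\ge z_1+g\,(s-s_1),\qquad 2(1-n_z)\le\frac KR+u' .
\label{orbit}
\end{equation}
\end{result}

In the neck, the canonical momentum along $z$ is conserved, so
\[
1-n_z=\alpha v,\qquad v=\kappa-\ln_+(r/r_0)\ge0 .
\]
Hence $n_z\ge\cos\theta$, which bounds $s_1$. Also $r\le r_1e^{-v}$, and the radial
component of $\bn$ obeys $|n_r|\le\sqrt{2\alpha v}$.

At $z=z_1$ we have $u\le r^2/(2z_1)\le u_1/2$ and $W\le2\alpha z_1(\kappa-v)$.
Equation~\eqref{H1} becomes
\[
H=W+(2z_1+u)(1-n_z)-r\,n_r
\le2\alpha z_1\kappa+\frac{r_1^2\alpha}{2z_1}\,ve^{-2v}+r_1\sqrt{2\alpha v}\,e^{-v}.
\]
Since $ve^{-2v}\le1/(2e)$,
\begin{equation}
H\le\alpha z_1\Big(2\kappa+\frac{\alpha\zeta^2}{4e}+\frac{\zeta}{\sqrt e}\Big)
\le\alpha z_1\Big(2\kappa+\frac23\zeta\Big)=K-u_0 .
\label{Hin}
\end{equation}
By Result~1 this bound persists while $z\ge z_1$. On the other hand
$u_1/u_0\ge2e^{2\kappa}$, so
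\[
W(u_1)-\tfrac12u_1\ \ge\ \alpha z_1\big(2\kappa+\ln2-\tfrac29\big)
\ >\ \alpha z_1\big(2\kappa+\tfrac49\big)\ \ge\ H .
\]
By Eq.~\eqref{H3} the pion cannot reach $u=u_1$.

The function $u-W$ is at most $u_0$ in the bore. It is convex on $[u_0,u_1]$, and
negative at $u_1$ because $\zeta^2<\ln2$. Thus $u-W\le u_0$ along the orbit, and
Eqs.~\eqref{H2} and~\eqref{Hin} give
\[
2-n_R-n_z\le K/R\le K/z_1<1 .
\]
In particular $n_z>0$, so the pion never returns to the neck. Next,
$(R+z)'=n_R+n_z\ge2g$, which gives the bound on $R$ because $2R\ge R+z$. Adding
$u'=n_R-n_z$ to the last display gives the bound on $n_z$. This proves Result~5.

\subsection{The event rate}

Let the tunnel end a distance $D$ downstream of the production point. We assume that
the horn runs along its whole length and contains the orbits, which have
$r^2<2u_1R$. The detector is far away on the axis.

A perfectly focused pion of energy $E_\pi$ sends it a neutrino of energy
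$E_0\approx0.43E_\pi$. For a pion with direction $\bn$, the Doppler formula gives
instead $kE_0$, where
\[
k=\frac1{1+y},\qquad y=2\Gamma(1-n_z),\qquad \Gamma=\frac{p(E_\pi+p)}{2m_\pi^2}.
\]
The flux is multiplied by $k^2$. We assume that the cross section satisfies
$\sigma(kE)\ge k\,\sigma(E)$, which includes the linear law used for the scaling
argument of Ref.~\cite{FRRS}. The charged-current rate is then at least $\eta$ times
that of perfect focusing, with
\[
\eta=\frac1\Lambda\int_0^De^{-s/\lambda}k^3\,ds,\qquad
\Lambda=\lambda\,(1-e^{-D/\lambda}).
\]
Here $\lambda=55.9~{\rm m}\times p/{\rm GeV}$ is the decay length.

\begin{result}
For every accepted pion, with $b=\Gamma K/g$,
\begin{equation}
\eta\ \ge\ G\Big(\frac b\Lambda\Big)-\frac{s_1+3\Gamma u_1}{\Lambda},
\label{main}
\end{equation}
where
\begin{equation}
G(x)=\int_0^1\frac{t^3\,dt}{(t+x)^3}
=1-3x\ln\Big(1+\frac1x\Big)+\frac{3x}{1+x}-\frac{x(1+2x)}{2(1+x)^2}.
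\label{G}
\end{equation}
\end{result}

For $s>s_1$, Eq.~\eqref{orbit} gives $y\le y_0+\Gamma u'$, with $y_0=b/(s-s_1)$. The
function $(1+y)^{-3}$ is convex and decreasing, so
\[
k^3\ge(1+y_0)^{-3}-3\Gamma\,(1+y_0)^{-4}\,u' .
\]
The weight $\omega(s)=e^{-s/\lambda}(1+y_0)^{-4}$ is log-concave and at most one.
Each set $\{\omega>t\}$ is therefore an interval, over which $u'$ integrates to at most
$u_1$. Integrating over $0<t<1$ gives $\int_{s_1}^D\omega\,u'\,ds\le u_1$.

Now let $h(s)=(1+y_0)^{-3}$ for $s>s_1$, and $h=0$ before. This function is
non-decreasing and at most one. The weight $e^{-s/\lambda}$ lies between 0 and 1 and
has integral $\Lambda$ over $[0,D]$. Moving all of it to $[0,\Lambda]$ can only lower
the integral of $h$:
\[
\int_0^De^{-s/\lambda}h\,ds\ \ge\ \int_0^\Lambda h\,ds\ \ge\ \Lambda\,G(b/\Lambda)-s_1 .
\]
The two estimates prove Eq.~\eqref{main}.

The bound carries over to oscillated events. Take an appearance probability
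$P_0\sin^2\Delta$, with $\Delta=1.27\,\Delta m^2L/E_0$. We have
$|\sin^2(\Delta/k)-\sin^2\Delta|\le\Delta(1/k-1)$ and $k^2(1-k)\le(1-k^3)/3$. The
factor $\sin^2\Delta$ of perfect focusing is therefore replaced by at least
\begin{equation}
\eta\sin^2\Delta-\tfrac13\Delta\,(1-\eta).
\label{osc}
\end{equation}

\section{The required proton intensity}

\subsection{Any proton energy and baseline}

Equation~\eqref{main} holds pion by pion, and hence for any production spectrum.
Count the charged-current events below some neutrino energy. A pion that contributes
under perfect focusing still contributes, since $k\le1$. Let $\bar\eta$ be the average
of the bound over the perfect-focusing events, with zero assigned to pions that are
not accepted. The integrated intensity for a fixed number of events then obeys
\begin{equation}
{\cal I}_{\rm pot}(E_p,L)\ \le\ {\cal I}^{\rm perfect}_{\rm pot}(E_p,L)\,/\,\bar\eta .
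\label{pot}
\end{equation}

How close to one can $\bar\eta$ be? Fix the current, a band $2a\le p_1\le p\le p_2$,
and an angular range $\theta\le0.8$. Choose $z_1/r_0$ equal to the maximum of
$\frac32e^\kappa/\sqrt\alpha$ over this set. Then $\zeta\le\frac23$ and
\[
K/z_1\le2(1-\cos0.8)+\tfrac29+\tfrac19<0.95,
\]
so every pion in the set is accepted. Both $K$ and $u_1$ are proportional to $r_0$,
and Eq.~\eqref{main} gives the following.

\begin{result}
With a single horn, and uniformly over the whole band of momenta and angles,
\begin{equation}
1-\eta\ \le\ \frac{\ell}{\Lambda\cos\theta}+O\Big(r_0\ln\frac D{r_0}\Big)
\qquad(r_0\to0).
\label{limit}
\end{equation}
\end{result}

The first term counts decays alongside the target, and is about 1\% for
$\ell=1$~m and $p=2$~GeV. By Eq.~\eqref{osc}, oscillated events also approach their
perfect-focusing number. \emph{For a thin target and transparent conductors, the
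perfect-focusing intensities of Ref.~\cite{FRRS} are thus approached by one device,
for all proton energies and baselines served by the band.} The constant in
Eq.~\eqref{limit} grows exponentially as the current is lowered, so we next consider
finite parameters.

\subsection{The 730 km baseline}

Table~6 of Ref.~\cite{FRRS} gives the rates below 2.5~GeV for a 350~m tunnel, in events
per kton and per $10^{19}$ protons. At 20~GeV they are 0.36 with horns and 0.9 with
perfect focusing. At 400~GeV they are 4.5 and 9.0. The efficiencies to be improved on
are therefore 0.40 and 0.50.

We take $D=350$~m, $\ell=1$~m and $r_0=1$~cm, and consider two horns:
\begin{itemize}
\item horn A: 0.6~MA, $z_1=0.80$~m, peak field 12~T;
\item horn B: 1.2~MA, $z_1=0.35$~m, peak field 24~T.
\end{itemize}
In both, the current has fallen below 1.5~kA at the end of the tunnel. Accepted pions
above 1.5~GeV stay within 2.5~m of the axis.

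We model $q=2p\sin(\theta/2)\approx p_T$ by an exponential distribution in $q^2$, with
mean $0.18~{\rm GeV}^2$. Then $\av q=0.38$~GeV, in line with Table~2 of
Ref.~\cite{Kopp} and above the 0.2--0.3~GeV quoted in Ref.~\cite{FRRS}.
At fixed $p$, the variable $\kappa=q^2/(2pa)$ is exponential, with mean $\bar\kappa$.
For these horns, acceptance reduces to
$\kappa\le\kappa_m=\ln[2z_1\sqrt\alpha/(3r_0)]$. The accepted fraction is
$f=1-e^{-\kappa_m/\bar\kappa}$, and over the accepted pions
\[
\av\kappa=\bar\kappa-\kappa_m\frac{1-f}f,\qquad
\av{e^{j\kappa}}=\frac{1-(1-f)e^{j\kappa_m}}{(1-j\bar\kappa)f}\quad(j=1,2).
\]
We give $g$ and $s_1$ their worst values, at $\kappa=\kappa_m$. Since $G$ is convex, the
mean efficiency at momentum $p$ is at least
\begin{equation}
\eta_{\min}(p)=f\left[G\Big(\frac{\av b}\Lambda\Big)
-\frac{s_1+3\Gamma\av{u_1}}\Lambda\right].
\label{avg}
\end{equation}
Table~\ref{t1} lists its values.

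\begin{table}[htb]
\centering
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
 & &\multicolumn{3}{c||}{Horn A}&\multicolumn{3}{c|}{Horn B}\\
$p$ (GeV)&$\Lambda$ (m)&$f$&$\av b$ (m)&$\eta_{\min}$&$f$&$\av b$ (m)&$\eta_{\min}$\\
\hline
1.5 & 83 &0.72&4.3&0.45&0.86&2.8&0.61\\
2.3 &120 &0.83&5.4&0.55&0.93&3.3&0.69\\
3.0 &147 &0.88&6.1&0.60&0.95&3.7&0.73\\
3.8 &172 &0.92&6.8&0.63&0.97&4.1&0.75\\
5.85&215 &0.96&8.1&0.67&0.99&5.0&0.76\\
\hline
\end{tabular}
\caption{The bound~\eqref{avg} for the model distribution, rounded down.
The last row corresponds to $E_0=2.5$~GeV.}
\label{t1}
\end{table}

To average over $p$, we rescale the entries of Table~2 of Ref.~\cite{FRRS} for
$L=200$, 300, 400 and 500~km to 730~km. They give approximately the fractions of
perfect-focusing events below $E_0=0.65$, 0.97, 1.29 and 1.62~GeV, which correspond to
the first four rows of Table~\ref{t1}. These fractions are 5, 17, 32 and 50\% at
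20~GeV, and 3, 10, 21 and 37\% at 400~GeV. We assign zero efficiency below the first
row, and to each other interval the value at its lower end. The outcome is
Table~\ref{t2}. Unlike Results 1--7, it is an estimate, since it depends on this binning
and on the model for $q$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$E_p$ (GeV)&Ref.~\cite{FRRS}&Horn A&Horn B&Perfect focusing\\
\hline
20 &0.40&0.56 (1.4)&0.68 (1.7)&1 (2.5)\\
400&0.50&0.58 (1.2)&0.70 (1.4)&1 (2.0)\\
\hline
\end{tabular}
\caption{Focusing efficiency for $E_\nu<2.5$~GeV. In parentheses is the factor by which
the number of protons is reduced with respect to Ref.~\cite{FRRS}.}
\label{t2}
\end{table}

The comparison is not like for like. On one side, we discard the pions that are not
accepted, and the faster pions whose neutrinos are shifted into the energy window. The
simulation of Ref.~\cite{FRRS} counts both. On the other side, we neglect absorption,
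use two to four times its current, and take a linear cross section, which is
optimistic below about 1~GeV.

\section{The irreducible divergence}

At small angles the loss of rate is governed by the squared divergence, integrated
along the tunnel. We show that the form $r_0\ln(D/r_0)$ is forced on this integral by
Liouville's theorem.

Work in paraxial optics at fixed $p$, with primes again denoting $d/dz$. Let the pions
start uniformly on a disc of radius $r_0$. Let their slopes be independent of position
and uniform in a disc of radius $\theta_m$. Write
$\Sigma=\av{|\bx_\perp|^2}$, $\Theta^2=\av{|\bx_\perp'|^2}$ and
$\epsilon=r_0\theta_m/e$.

\begin{result}
Any static magnetic system that transports the whole beam over a distance $D$ satisfies
\begin{equation}
\int_0^D\Theta^2\,dz\ \ge\ \epsilon\,\ln\Big(1+\frac{2\epsilon D}{r_0^2}\Big).
\label{liou}
\end{equation}
\end{result}

The flow preserves volume in $(\bx_\perp,\bx_\perp')$, so the entropy of the beam
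remains $\ln(\pi^2r_0^2\theta_m^2)$. The shear
$\bx_\perp'\to\bx_\perp'-\bx_\perp\Sigma'/(2\Sigma)$ preserves it too, and leaves a
mean square slope $\Theta^2-\Sigma'^2/(4\Sigma)$. A planar vector of mean square $M$ has
entropy at most $\ln(\pi eM)$. Subadditivity of entropy thus gives the usual emittance
inequality $\Sigma\Theta^2\ge\Sigma'^2/4+\epsilon^2$. Now put
\[
V=\epsilon\ln\Big(1+\frac{\epsilon(D-z)}\Sigma\Big),\qquad
w=\frac{\epsilon(D-z)}{\Sigma+\epsilon(D-z)}\in[0,1).
\]
Then $V'=-\epsilon[\epsilon(1-w)+w\Sigma']/\Sigma$, and
\[
\Theta^2+V'\ \ge\ \frac{(\Sigma'/2-\epsilon w)^2+\epsilon^2w(1-w)}{\Sigma}\ \ge\ 0 .
\]
Integration, with $V(D)=0$ and $\Sigma(0)=r_0^2/2$, proves Eq.~\eqref{liou}.

For comparison, place this source at the end of the neck of a graded horn with
$\alpha=\theta_m^2$ and $z_1=\frac32\sqrt e\,r_0/\theta_m$. For small $\theta_m$ all the
pions are accepted. Integrating Eq.~\eqref{orbit} bounds the same integral from above by
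$(K/g)\ln(1+gD/z_1)+u_1$, with $K<3.8\,r_0\theta_m\approx10\epsilon$ and $g\approx1$.
\emph{The graded horn therefore has the best possible dependence on the target radius and
the tunnel length, within a factor of about ten in the leading logarithm.}

\section{Summary and Conclusions}

We have examined the factor that separates the real proton intensity of a superbeam from
its perfect-focusing value. We have proved that:
\begin{itemize}
\item A paraboloidal horn with current proportional to $1/R$ focuses a point source
perfectly in paraxial optics, for all angles and all momenta below a cutoff. No other
single-wall horn does so.
\item On exact orbits, the residual angle is at most about $\theta^3/8$.
\item For a target of any length, the event rate obeys the bound~\eqref{main}, whatever
the proton energy and baseline.
\item The loss downstream of the target vanishes as $r_0\ln(D/r_0)$. For the integrated
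divergence this order cannot be improved by any static magnetic system.
\end{itemize}

For the choice of a proton driver, this means that:
\begin{itemize}
\item The factor 2--2.5 in intensity that Ref.~\cite{FRRS} loses to focusing at the best
baselines is not imposed by magnetic optics. It can be removed almost entirely for a thin
target.
\item With a 1~cm neck and 0.6--1.2~MA, the estimated saving at 730~km is a factor
1.2--1.7.
\end{itemize}

These are results in beam optics, and they do not amount to an engineering design. The
currents in our examples exceed the 300~kA of LBNF, and the horn is as long as the tunnel.
We have not included the material of the conductors. Nor have we computed the $\nu_e$
background, which a field in the tunnel can raise by guiding muons~\cite{hose}. Whether a
built graded horn would outperform the LBNF horns can only be decided by a full simulation.

\end{document}
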